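\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ws}{\omega_\star}
\newcommand{\Win}{\Omega_{\rm in}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Spectral Equipartition and the Shape of the Emission Line in the\\ Nonlinear Schr\"odinger / Gross-Pitaevskii Equation}
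\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

{\it Radiation damping} is the loss of energy from a localized oscillation to waves which escape to infinity. It is how a conservative system, such as light in a waveguide or a trapped condensate, settles down. A decaying state is usually observed through the spectrum of what it emits. In the linear theory of Weisskopf and Wigner \cite{WW} this spectrum is a Lorentzian, whose width is the decay rate. We determine the spectrum for a basic nonlinear model, and find that it is rectangular and independent of the decay rate.

The model is the {\it nonlinear Schr\"odinger / Gross-Pitaevskii} (NLS/GP) equation
\begin{equation}\label{nls}
i\partial_t u=Hu+g|u|^2u,\qquad H=-\Delta+V(x),\qquad x\in\R^3,\quad g\in\R\setminus\{0\},
\end{equation}
where $H$ has two eigenvalues $E_0<E_1<0$, with eigenfunctions $\varphi_0,\varphi_1$. The central results of Weinstein's article \cite{W} concern the case $2E_1-E_0>0$. A small localized perturbation of a nonlinear ground state relaxes to another ground state ({\it ground state selection} \cite{SW,TY,GW08}). Half of the excited state mass joins the ground state and half is radiated ({\it equipartition} \cite{GW11}).

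Resonances of higher order were treated in \cite{Gang}. Cuccagna and Maeda \cite{CM15,CM21} proved, under a Fermi golden rule hypothesis and for any number of simple, nonresonant eigenvalues, that every small $H^1$ solution splits into one nonlinear bound state and a free wave. Their theorem does not say which bound state or which free wave. Equipartition gives one number about that wave, its mass.

\medskip
\noindent{\bf Question:} What wave is radiated? In particular, how is its mass distributed in frequency?
\medskip

Let $N\ge2$ be the first integer for which $E_0+N(E_1-E_0)>0$. Radiating a unit of mass removes $N$ units from the excited state and adds $N-1$ to the ground state. The frequencies of the two states depend on their masses, so this shifts the emitted frequency by
\begin{equation}\label{kappa}
\kappa=g\left[\,4N(N-1)a_{01}-(N-1)^2a_{00}-N^2a_{11}\,\right],\qquad a_{jk}=\int\varphi_j^2\varphi_k^2 .
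\end{equation}
For simple eigenvalues, any $N$ and $\kappa\ne0$ we prove the following.
\begin{enumerate}
\item {\it Spectral equipartition} (Theorem \ref{main}). For \underline{every} small $H^1$ solution and at every time, the spectral measure of the radiation has changed, to leading order, by the constant density $\pm1/|\kappa|$ on the band swept by the emitted frequency. The height depends neither on the data nor on the damping rate. The equipartition law of \cite{W,GW11} is the total mass of this identity for $N=2$.
\item {\it The emission line} (Theorem \ref{line}). If the initial radiation is not concentrated at the resonance, the emitted wave is given in $L^2$ by an explicit formula, up to a phase depending on frequency only.
\item {\it A threshold} (Corollary \ref{thresh}). Radiation can drive mass back into the excited state only if its spectral density reaches $1/|\kappa|$ across a band. This constant is sharp, and it gives a criterion for ground state selection in the energy space.
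\end{enumerate}

The closest work we know on the emitted wave is that of L\'eger and Pusateri \cite{LP1,LP2}. For a quadratic Klein-Gordon equation with localized data, they express its Fourier transform near the resonant sphere as an oscillatory integral. There the frequency shift and the damping rate have the same order, and the shape depends on their ratio. For NLS/GP the shift is much larger than the rate, and this is the source of the universal shape. That the spectrum of a slow chirp does not depend on the flux is familiar, as a stationary phase approximation, for inspiralling binaries \cite{CF}. Here it must be proved for an emitter known only in mean square, in the presence of arbitrary incoming waves. We take from Cuccagna and Maeda \cite{CM21,CM22} the use of a {\it refined profile} and the idea of differentiating its energy.

\subsection{Outline}
Sections \ref{s:nls} and \ref{s:bound} contain the hypotheses and the coordinates. The results are stated in section \ref{s:results}. In section \ref{s:model} we analyze a simple model, a chirped oscillator which drives a wave field. Section \ref{s:red} reduces NLS/GP to this model, and section \ref{s:proofs} completes the proofs.

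\section{NLS/GP and the linear flow}\label{s:nls}

We write $(f,h)=\int f\bar h$ and $\la f,h\ra=\Re(f,h)$. For equation \eqref{nls}, the constants in $\lesssim$ and $O(\cdot)$ depend only on $V$ and $g$. We assume:
\begin{enumerate}
\item[(V1)] $V$ is a real Schwartz function, and zero is neither an eigenvalue nor a resonance of $H$.
\item[(V2)] $H$ has exactly two eigenvalues $E_0<E_1<0$. Both are simple, with real normalized eigenfunctions $\varphi_0,\varphi_1$.
\item[(V3)] For some integer $N\ge2$, \ $E_0+(N-1)(E_1-E_0)<0<\ws\equiv E_0+N(E_1-E_0)$.
\end{enumerate}
The Fermi golden rule (V4) is stated in section \ref{s:bound}.

NLS/GP conserves $\cN[u]=\|u\|_2^2$ and $\cH[u]=\la Hu,u\ra+\frac g2\|u\|_4^4$. If
\[
\eps\equiv\|u(0)\|_{H^1}
\]
is small, the solution is global, lies in $C_tH^1\cap C^1_tH^{-1}\cap L^2_{t,\rm loc}W^{1,6}$, and satisfies $\|u(t)\|_{H^1}\lesssim\eps$ \cite{Caz}.

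Let $\Pi$ be the projection onto the continuous subspace of $H$, where the spectrum is absolutely continuous. Under (V1) the wave operators are bounded on the spaces $W^{j,p}$ \cite{Yaj}. Hence $\|e^{-itH}\Pi\|_{L^1\to L^\infty}\lesssim|t|^{-3/2}$. By \cite{KT}, solutions of $i\partial_tv=Hv+\Pi f$ with $v=\Pi v$ satisfy
\begin{equation}\label{stz}
\|v\|_{L^\infty_tH^j\cap L^2_tW^{j,6}}\lesssim\|v(0)\|_{H^j}+\|f\|_{L^2_tW^{j,6/5}},\qquad j=0,1 .
\end{equation}
The {\it spectral measure} $\mu[f]$ is defined by $\int h\,d\mu[f]=(h(H)\Pi f,\Pi f)$. It gives the distribution in frequency of the mass of $\Pi f$. In total variation,
\begin{equation}\label{tv}
\|\mu[f_1]-\mu[f_2]\|_{TV}\le\|f_1-f_2\|_2\,(\|f_1\|_2+\|f_2\|_2).
\end{equation}

\section{Bound states and the two-mode profile}\label{s:bound}

For $z=(z_0,z_1)\in\C^2$ let $P=(P_0,P_1)=(|z_0|^2,|z_1|^2)$, and
\[
e_k(z)=\bar z_0^{\,k-1}z_1^k\quad(k\ge1),\qquad e_k(z)=z_0^{1-k}\bar z_1^{\,-k}\quad(k\le0).
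\]
The first resonant harmonic is $a=e_N(z)=\bar z_0^{\,N-1}z_1^N$. Let $\Sigma=\la x\ra^{-2}H^3$, an algebra contained in $W^{1,p}$ for $1\le p\le\infty$. The following is the two-mode case of the refined profile of \cite{CM21}. We include the proof, since we need the form of the remainder.

\begin{lem}
There are real functions $\psi_k(P)\in\Sigma$, $|k|<N$, and real numbers $\omega_0(P),\omega_1(P)$, smooth in $P$ near $0\in\R^2$, with the following properties. We have $\psi_j(0)=\varphi_j$ for $j=0,1$, and
\begin{equation}\label{freq}
\omega_0=E_0+g(a_{00}P_0+2a_{01}P_1)+O(|P|^2),\qquad \omega_1=E_1+g(2a_{01}P_0+a_{11}P_1)+O(|P|^2).
\end{equation}
The profile $\Phi(z)=\sum_{|k|<N}e_k(z)\psi_k(P)$ and the vector field $Z(z)=-i(\omega_0z_0,\omega_1z_1)$ satisfy
\begin{equation}\label{prof}
iD\Phi\,Z=H\Phi+g|\Phi|^2\Phi-\cR,\qquad \cR=\sum_{|k|\ge N}e_k(z)G_k(P).
\end{equation}
The last sum is finite, and the $G_k(P)\in\Sigma$ are real and smooth in $P$.
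\end{lem}

\begin{proof}
Put $\omega_k=\omega_0+k(\omega_1-\omega_0)$, so that $De_k\,Z=-i\omega_ke_k$. Each product $e_j\bar e_le_n$ is a monomial in $P$ times $e_{j-l+n}$. Hence $g|\Phi|^2\Phi=\sum e_kG_k$, with $G_k$ polynomial in $P$ and cubic in the $\psi_j$. We solve
\[
(H-\omega_k)\psi_k+G_k=0\quad(|k|<N),\qquad (\psi_0,\varphi_0)=(\psi_1,\varphi_1)=1 .
\]
The degree of $e_k$ is $|2k-1|$. At $P=0$, therefore, $G_0=G_1=0$, and each other $G_k$ involves only those $\psi_j$ with $|2j-1|<|2k-1|$. So at $P=0$ the system and its linearization are triangular.

For $k\ne0,1$ the diagonal block is $H-E_0-k(E_1-E_0)$. For $k=0,1$ it is $(\psi,\omega)\mapsto(H-E_k)\psi-\omega\varphi_k$, with $\psi\perp\varphi_k$. By (V2) and (V3) these blocks are isomorphisms onto $\la x\ra^{-2}H^1$, and the implicit function theorem applies. Pairing the equations for $k=0,1$ with $\varphi_k$ gives \eqref{freq}.
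\end{proof}

Since $\cR=0$ when $z_0z_1=0$, the functions $\Phi(z_0,0)$ and $\Phi(0,z_1)$ are the nonlinear ground and excited states. Their masses are smooth functions $P_j+O(P_j^2)$. The frequency of $a$ is $\omega_N(P)$, and \eqref{freq} gives
\begin{equation}\label{kap2}
\omega_N(0)=\ws,\qquad \nabla\omega_N(0)\cdot(N-1,-N)=\kappa .
\end{equation}

Let $G=G_N(0)$. For $N=2$ this is $g\varphi_0\varphi_1^2$. The function $K(t)=(e^{-itH}\Pi G,G)$ is integrable, so $d\mu[G]=\rho(\lambda)\,d\lambda$ with $\rho$ bounded and continuous. Moreover
\begin{equation}\label{Kplus}
K_+(\lambda)\equiv\int_0^\infty e^{i\lambda t}K(t)\,dt\qquad\text{satisfies}\qquad \Re K_+=\pi\rho .
\end{equation}
Our last hypothesis is that of \cite{CM21}, and for $N=2$ that of \cite{W}.
\begin{enumerate}
\item[(V4)] Fermi golden rule: $\gamma\equiv2\pi\rho(\ws)>0$.
\end{enumerate}

For $k\ge N$ we have $e_k=a(\bar z_0z_1)^{k-N}$ and $e_{-k}=z_0^2\bar a(z_0\bar z_1)^{k-N}$. This gives the following bounds in $\Sigma$:
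\begin{gather}
D\Phi\,\zeta=\zeta_0\varphi_0+\zeta_1\varphi_1+O(|z|^2|\zeta|),\qquad D^2\Phi=O(|z|),\qquad Da,\ D\cR=O\big((|z||z_1|)^{N-1}\big),\label{b1}\\
\cR=aG+O(|z|^2|a|),\qquad D\cR\,Z=-i\ws aG+O(|z|^2|a|),\label{b2}\\
\cR=aG_N(P_0,0)+z_0^2\bar a\,G_{-N}(P_0,0)+O(|z||z_1||a|).\label{b3}
\end{gather}

By the implicit function theorem, a small solution has a unique small decomposition
\begin{equation}\label{dec}
u(t)=\Phi(z(t))+\eta(t),\qquad \la i\eta,D\Phi(z)\zeta\ra=0\quad\text{for all }\zeta\in\C^2 .
\end{equation}
Here $z$ is $C^1$, because it depends smoothly on $u\in H^{-1}$, and $|z|+\|\eta\|_{H^1}\lesssim\eps$. By \eqref{b1},
\begin{equation}\label{disc}
|(\eta,\varphi_j)|\lesssim\eps^2\|\eta\|_6,\qquad j=0,1 .
\end{equation}

\section{Ground state selection and spectral equipartition}\label{s:results}

With the decomposition \eqref{dec}, set
\[
\sigma^2=P_1(0)+\|\eta(0)\|_{H^1}^2,\qquad \Win=\omega_N(P(0)),\qquad q(t)=\frac{P_1(0)-P_1(t)}{N},\qquad \mu_t=\mu[\eta(t)] .
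\]
Thus $\sigma\lesssim\eps$ measures the deviation of the data from a ground state, and $\Win$ is the frequency emitted at $t=0$. We assume $\sigma>0$. No relation between $\sigma$ and $\eps$ is imposed. For a real test function $F(y)=\int e^{-isy}\check F(s)\,ds$ we put $\|F\|_*=\int(1+|s|)|\check F(s)|\,ds$.

\begin{theo}[Spectral equipartition]\label{main}
Assume (V1)--(V4). There are $\eps_0,C>0$ such that the following holds for every solution of \eqref{nls} with $\eps\le\eps_0$.
\begin{enumerate}
\item[(A)] The limit $P(\infty)$ exists and $P_0(\infty)P_1(\infty)=0$. There is $\eta_+\in\Pi H^1$ with $\|\eta(t)-e^{-itH}\eta_+\|_{H^1}\to0$. Put $\mu_\infty=\mu[\eta_+]$. For $0\le t\le\infty$ we have $|q(t)|\le C\sigma^2$ and
\begin{equation}\label{mass}
P_0(t)=P_0(0)+(N-1)q(t)+O(\eps^2\sigma^2),\qquad \mu_t(\R)=\mu_0(\R)+q(t)+O(\eps^2\sigma^2).
\end{equation}
\item[(B)] For $0\le t\le\infty$ and every test function $F$,
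\begin{equation}\label{law}
\left|\int F\Big(\frac{\lambda-\Win}{\sigma^2}\Big)\,d(\mu_t-\mu_0)(\lambda)-\int_0^{q(t)}F\Big(\frac{\kappa x}{\sigma^2}\Big)\,dx\right|\le C\eps\,\sigma^2\|F\|_* .
\end{equation}
\end{enumerate}
\end{theo}

The convergence statements in (A) are due to \cite{CM15,CM21}. They are reproved below because we need bounds in terms of $\sigma$. When the ground state is selected, \eqref{mass} says that it gains the fraction $(N-1)/N$ of the excited mass. For $N=2$ this is equipartition.

The main assertion is (B). The two integrals in \eqref{law} are in general of size $\sigma^2$, so the relative error is $O(\eps)$. If $\kappa\ne0$, \eqref{law} says that at resolution $\sigma^2$
\[
d\mu_t\ \approx\ d\mu_0+\frac{\operatorname{sgn}q(t)}{|\kappa|}\,\one_{\Lambda(t)}(\lambda)\,d\lambda,\qquad \Lambda(t)=\text{the interval between $\Win$ and $\Win+\kappa q(t)$}.
\]
There is one approximate conservation law for each $F$, and $q(t)$ need not be monotone or positive.

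For most data the convergence is strong, and we can identify the emitted wave.

\begin{theo}[The emission line]\label{line}
Assume (V1)--(V4) and $\kappa\ne0$. Consider a sequence of data with $\eps\to0$ such that, for some fixed $c_0>0$,
\begin{equation}\label{data}
P_0(0)\ge c_0\eps^2,\qquad P_1(0)\ge c_0\sigma^2,\qquad \sigma^{-1}\Pi\eta(0)\ \text{stays in a compact subset of }L^2 .
\end{equation}
Let $\Lambda$ be the interval between $\Win$ and $\Win+\kappa P_1(0)/N$. Then, for small $\eps$, the ground state is selected: $P_1(\infty)=0<P_0(\infty)$. There are real measurable functions $\vartheta(\lambda)$, depending on the data, such that
\begin{equation}\label{wave}
\eta_+=\Pi\eta(0)+\sqrt{\frac{2\pi}{\gamma|\kappa|}}\ \big(e^{i\vartheta}\one_\Lambda\big)(H)\,\Pi G+o(\sigma)\qquad\text{in }L^2 .
\end{equation}
Moreover
\begin{equation}\label{flat}
\Big\|\,d\mu_\infty-d\mu_0-|\kappa|^{-1}\one_\Lambda\,d\lambda\,\Big\|_{TV}=o(\sigma^2).
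\end{equation}
\end{theo}

Conditions \eqref{data} hold for small multiples of any fixed $f\in H^1$ with $(f,\varphi_0)(f,\varphi_1)\ne0$. They also hold for the data of \cite{W,GW11} when $E_1$ is simple, since then $\eta(0)=o(\sigma)$. By asymptotic completeness, $e^{-itH}\eta_+$ approaches a free wave $e^{it\Delta}u_+$, and $\mu_\infty$ is the distribution of $|k|^2$ under $|\hat u_+(k)|^2dk$. So the emitted mass fills a thin spherical shell evenly in $|k|^2$. By \eqref{wave}, its angular pattern is that of the distorted Fourier transform of $G$.

\begin{cor}[Threshold for re-excitation]\label{thresh}
Let $\kappa\ne0$ in Theorem \ref{main}. There is $C_1>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $q(t)<0$ for some $t\le\infty$, then every interval $\cI\subset\Lambda(t)$ satisfies
\begin{equation}\label{dens}
\mu_0(\cI)\ge|\cI|/|\kappa|-C_1\sqrt\eps\,\sigma^2 .
\end{equation}
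\item[(b)] If \eqref{dens} fails for one interval $\cI$ lying between $\Win$ and $\Win-\kappa P_0(0)/(N-1)$, then the ground state is selected.
\end{enumerate}
\end{cor}

\begin{remark}
The constant $1/|\kappa|$ in (a) cannot be increased. Take $\eta(0)=0$ and $P_0(0)=P_1(0)$, and let $T$ be large. By \eqref{flat}, the solution $\bar u(T-t)$ starts with radiation of spectral measure $|\kappa|^{-1}\one_\Lambda d\lambda+o(\sigma^2)$. By time $T$ it has absorbed this whole band.
\end{remark}

\begin{remark}
The condition $\kappa\ne0$ can be arranged by an arbitrarily small change of $V$. Choose $U\le0$ in $C_c^\infty$ such that $-\Delta+U$ has a single eigenvalue, lying below $E_0$. For the potentials $V+\tau U(\cdot-y)$, $0\le\tau\le1$, both eigenpairs continue analytically, and the eigenvalues do not increase. So the expression \eqref{kappa} is analytic in $\tau$. For $\tau=1$ and $|y|\to\infty$, the eigenfunction $\varphi_0$ concentrates in the new well and $\varphi_1$ in the old one. Then $a_{01}\to0$ while $a_{00}$ stays bounded below. Hence, for a fixed large $|y|$, the zeros of $\kappa(\tau)$ are isolated.
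\end{remark}

\section{A simple model: a chirped oscillator and a wave field}\label{s:model}

Let $0<T\le\infty$. Let $\alpha$ (complex, bounded and square integrable) and $\Omega$ (real) be $C^1$ functions on $[0,T]$. Extend $\alpha$ by zero and $\Omega$ by constants. The model is
\begin{align}
i\dot\alpha&=\Omega(t)\alpha+r(t),\qquad 0\le t\le T,\label{osc}\\
i\partial_tv&=Hv+\alpha(t)\,\Pi G,\qquad t\in\R,\qquad v(0)=v_0\in\Pi L^2 .\label{field}
\end{align}
We write $\hat\alpha(\lambda)=\int e^{i\lambda t}\alpha(t)\,dt$. The field seen by the oscillator is
\begin{equation}\label{bdef}
b(t)=(v(t),G)=(e^{-itH}v_0,G)-i\int_0^\infty K(s)\alpha(t-s)\,ds,
\end{equation}
and $\|b\|_{L^2(\R)}\lesssim\|v_0\|_2+\|\alpha\|_2$ by \eqref{stz}. The flux of mass into the field is $J=2\Im(\alpha\bar b)$.

\subsection{Part 1: mass is exchanged at the instantaneous frequency}

\begin{lem}\label{shift}
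The function $D_s(t)=\alpha(t+s)-e^{-is\Omega(t)}\alpha(t)$ satisfies
\[
\|D_s\|_{L^2(\R)}\lesssim|s|\,\|r\|_2+\|\alpha\|_\infty\big(|s|\,\|\dot\Omega\|_1^{1/2}+|s|^{1/2}\big).
\]
\end{lem}

\begin{proof}
Always $|D_s|\le2\|\alpha\|_\infty$. The set where exactly one of $t,t+s$ lies in $[0,T]$ has measure at most $2|s|$, which gives the last term. If both lie in $[0,T]$, integrate the derivative of $e^{i(\tau-t)\Omega(t)}\alpha(\tau)$ from $t$ to $t+s$. With $m(t)=|\int_t^{t+s}|\dot\Omega||$ we get
\[
|D_s(t)|\le\Big|\int_t^{t+s}|r|\Big|+\|\alpha\|_\infty\min\{2,|s|m(t)\}\le\Big|\int_t^{t+s}|r|\Big|+\|\alpha\|_\infty\sqrt{2|s|m(t)} .
\]
Since $\int m\,dt\le|s|\|\dot\Omega\|_1$, the lemma follows.
\end{proof}

\begin{lem}\label{exch}
Let $T<\infty$, and let $h(\lambda)=\int e^{-is\lambda}\check h(s)\,ds$ be real, with $\check h\in L^1$. Then
\[
\left|\int h\,d\big(\mu[v(T)]-\mu[v_0]\big)-\int_0^Th(\Omega(t))J(t)\,dt\right|\le2\|b\|_2\int|\check h(s)|\,\|D_s\|_2\,ds .
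\]
\end{lem}

\begin{proof}
Define $\rho_1$ by $(e^{-itH}v_0,G)=\int e^{-it\lambda}\rho_1(\lambda)\,d\lambda$. Since $e^{iTH}v(T)=v_0-i\hat\alpha(H)\Pi G$, the measure $\mu[v(T)]-\mu[v_0]$ has density $\rho|\hat\alpha|^2+2\Im(\hat\alpha\bar\rho_1)$. By \eqref{bdef}, $\hat b=2\pi\rho_1-iK_+\hat\alpha$. By \eqref{Kplus}, the density therefore equals $\pi^{-1}\Im(\hat\alpha\,\overline{\hat b}\,)$. Plancherel's theorem gives
\[
\int h\,d\big(\mu[v(T)]-\mu[v_0]\big)=2\Im\int_\R\Big(\int\check h(s)\alpha(t+s)\,ds\Big)\overline{b(t)}\,dt .
\]
The inner integral is $h(\Omega(t))\alpha(t)+\int\check h(s)D_s(t)\,ds$. Now apply the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Part 2: a chirp proportional to the intensity has a flat spectrum}

The next lemma is a stationary phase formula in which the errors are small only on average.

\begin{lem}\label{chirp}
Fix $k\ne0$ and $C_0$. Consider a sequence of solutions of \eqref{osc}, each with its own $T<\infty$, such that $|\alpha|\le C_0$ and $L\equiv\|\alpha\|_2^2\to\infty$. Suppose that
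\[
\dot\Omega=k|\alpha|^2+e,\qquad \|e\|_1+\|r\|_2^2=o(L),\qquad \lim_{c\downarrow0}\,\limsup\ \frac1L\int_{\{|\alpha|<c\}}|\alpha|^2=0 .
\]
Let $\Lambda$ be the interval between $\Omega(0)$ and $\Omega(0)+kL$, and let $h_0=\sqrt{2\pi/|k|}$. Then
\[
\big\|\,|\hat\alpha|-h_0\one_\Lambda\big\|_2^2=o(L).
\]
\end{lem}

\begin{proof}
We have $\|\hat\alpha\|_2^2=2\pi L=h_0^2|\Lambda|$. Expanding the square, it suffices to prove
\begin{equation}\label{goal}
\liminf\ \frac1L\int_\Lambda|\hat\alpha|\,d\lambda\ge h_0|k| .
\end{equation}
Fix $c>0$ and $M\ge1$, and put $R=2M/(|k|c^2)$.

{\it Localization.} Choose an even $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and write $\chi(y)=\int e^{isy}\check\chi(s)\,ds$. Let
\[
S(\lambda)=\int e^{i\lambda t}\,\chi\Big(\frac{\lambda-\Omega(t)}M\Big)\alpha(t)\,dt .
\]
Then $\hat\alpha(\lambda)-S(\lambda)=\int\check\chi(s)e^{i\lambda s/M}\hat D_{s/M}(\lambda)\,ds$. Since $\|\dot\Omega\|_1\lesssim L$, Lemma \ref{shift} gives, with a constant independent of $M$ and $c$,
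\begin{equation}\label{loc}
\|\hat\alpha-S\|_2\lesssim L^{1/2}/M+1 .
\end{equation}

{\it Good times.} Choose $\delta\to0$, $\delta>0$, with $\|e\|_1+\|r\|_2^2\le\delta^2L$. Let $\cG$ be the compact set of $t_0\in[R,T-R]$ such that $|\alpha(t_0)|\ge c$ and
\begin{equation}\label{good}
\int_\cI\big(|e|+|r|^2\big)\le\delta\int_\cI|\alpha|^2\qquad\text{for every interval }\cI\subset[0,T]\text{ containing }t_0 .
\end{equation}
Any finite family of intervals has a subfamily with the same union and overlap at most two. Hence the set where \eqref{good} fails has $|\alpha|^2dt$-measure at most $2\delta L$. It follows that
\[
\int_\cG|\alpha|^2\ge(1-\theta_c-o(1))L,\qquad\text{where }\theta_c\to0\text{ as }c\to0 .
\]
Let $x(t)=\int_0^t|\alpha|^2$. For $t_0\in\cG$ and all $t\in[0,T]$,
\begin{equation}\label{mono}
\big|\Omega(t)-\Omega(t_0)-k\,(x(t)-x(t_0))\big|\le\delta\,|x(t)-x(t_0)| .
\end{equation}
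So on $\cG$, $x$ is a Lipschitz function of $\Omega$ with constant $(|k|-\delta)^{-1}$. Therefore
$|\Omega(\cG)|\ge(|k|-\delta)|x(\cG)|=(|k|-\delta)\int_\cG|\alpha|^2$. Also $\Omega(t)=\Omega(0)+kx(t)+o(L)$ uniformly in $t$. Hence
\begin{equation}\label{fill}
|\Lambda\cap\Omega(\cG)|\ge|k|L\,(1-\theta_c-o(1)).
\end{equation}

{\it The Fresnel integral.} Let $t_0\in\cG$, $\lambda=\Omega(t_0)$ and $p=|\alpha(t_0)|^2\in[c^2,C_0^2]$. By \eqref{good}, $\int_{|t-t_0|\le R}|r|=o(1)$. From \eqref{osc} and \eqref{mono} we obtain, uniformly in $t_0\in\cG$ and $|s|\le R$, first $|\alpha(t_0+s)|^2=p+o(1)$, and then
\[
\Omega(t_0+s)=\lambda+kps+o(1),\qquad \alpha(t_0+s)=\alpha(t_0)\,e^{-i\lambda s-ikps^2/2}+o(1).
\]
If $|t-t_0|\ge R$, then \eqref{mono} gives $|\Omega(t)-\lambda|\ge(|k|-\delta)(c^2R-o(1))>M$. Such times do not contribute to $S(\lambda)$. With $y=\sqrt p\,s$ we find
\[
|S(\lambda)|=\left|\int_\R e^{-iky^2/2}\,\chi\big(k\sqrt p\,y/M\big)\,dy\right|+o(1).
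\]
The modulus of this integral tends to $h_0$ as $M\to\infty$, uniformly for $0<p\le C_0^2$. Combine this with \eqref{loc} and \eqref{fill}. Passing to the limit along the sequence, then letting $M\to\infty$ and $c\to0$, proves \eqref{goal}.
\end{proof}

\section{Reduction of NLS/GP to the simple model}\label{s:red}

Set $A=\eps^{N-1}\sigma^N$. Since $N\ge2$ and $\sigma\lesssim\eps$, we have $A\lesssim\eps\sigma^2$.

\begin{prop}\label{red}
For small $\eps$, part (A) of Theorem \ref{main} holds. Moreover, there are functions $\alpha,\Omega,v$ solving \eqref{osc}--\eqref{field} with $T=\infty$ and $v_0=\Pi\eta(0)$, such that uniformly in $t\ge0$
\begin{gather}
|\alpha-a|\lesssim\eps\sigma|a|,\qquad \|\alpha\|_\infty\lesssim A,\qquad \|\alpha\|_2\lesssim\sigma,\qquad \|r\|_2\lesssim\eps\sigma A,\label{r1}\\
\|\Pi\eta(t)-v(t)\|_2\lesssim\eps^2\sigma,\label{r2}\\
\Big|q(t)-\int_0^tJ\Big|+|\Omega(0)-\Win|+\|\dot\Omega-\kappa J\|_1\lesssim\eps^2\sigma^2 .\label{r3}
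\end{gather}
\end{prop}

\begin{proof}
Put $w=\dot z-Z(z)$, $\xi=\Pi\eta$ and $\ell(t)=|a|+\|\eta\|_6$.

\medskip\noindent{\it Step 1: the modulation equations.} By \eqref{prof},
\begin{equation}\label{eta}
i\partial_t\eta+iD\Phi\,w=\cL\eta+\cR+\cQ,
\end{equation}
where $\cL\eta=H\eta+g(2|\Phi|^2\eta+\Phi^2\bar\eta)$ and $\cQ=g(2|\eta|^2\Phi+\eta^2\bar\Phi+|\eta|^2\eta)$. The operator $\cL$ is symmetric for $\la\cdot,\cdot\ra$. Differentiating \eqref{prof} in the direction $\zeta$ gives
\[
\cL D\Phi\,\zeta=iD^2\Phi(Z,\zeta)+iD\Phi\,(DZ\,\zeta)+D\cR\,\zeta .
\]
Pair \eqref{eta} with $D\Phi\,\zeta$, and use this identity, the orthogonality in \eqref{dec} and its time derivative. The result is
\begin{equation}\label{mod}
\la iD\Phi\,w,D\Phi\,\zeta\ra=\la\cR,D\Phi\,\zeta\ra+\la\eta,D\cR\,\zeta\ra+\la\cQ,D\Phi\,\zeta\ra+\la i\eta,D^2\Phi(w,\zeta)\ra .
\end{equation}
The form on the left is nondegenerate by \eqref{b1}. Define the real-linear map $B(z):\Sigma\to\C^2$ by $\la iD\Phi\,Bf,D\Phi\,\zeta\ra=\la f,D\Phi\,\zeta\ra$ for all $\zeta$, and let $W=B(z)\cR$. Then $|W|\lesssim|a|$. The term with $\cQ$ in \eqref{mod} is $O(\eps\|\eta\|_6^2|\zeta|)$. Hence \eqref{mod} and \eqref{b1} give
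\begin{equation}\label{wW}
|w|\lesssim\ell,\qquad |w-W|\lesssim\eps\,\big(|z_1|+\|\eta\|_{H^1}\big)\,\ell .
\end{equation}
Applying $\Pi$ to \eqref{eta}, we get
\begin{equation}\label{xi}
i\partial_t\xi=H\xi+a\,\Pi G+f,\qquad \|f\|_{6/5}\lesssim\eps^2\ell,\qquad \|f\|_{W^{1,6/5}}\lesssim\eps^2\big(|a|+\|\eta\|_{W^{1,6}}\big).
\end{equation}
Here we used \eqref{b2}, $\Pi D\Phi=O(\eps^2)$, and $\||\eta|^2\eta\|_{W^{j,6/5}}\lesssim\|\eta\|_3^2\|\eta\|_{W^{j,6}}$ for $j=0,1$.

\medskip\noindent{\it Step 2: the fluxes.} Let $J_0=2\la i\xi,aG\ra=2\Im\big(a\,\overline{(\xi,G)}\big)$. We claim that
\begin{equation}\label{flux}
\frac d{dt}\|\xi\|_2^2=J_0+O(\eps^2\ell^2),\qquad \frac d{dt}\big(\cN[\Phi],\cH[\Phi]\big)=-(1,\ws)J_0+O(\eps^2\ell^2).
\end{equation}
The first identity follows from \eqref{xi}. By \eqref{disc}, $\la\eta,D\Phi\,w\ra=O(\eps^2\ell^2)$, so \eqref{eta} gives the same identity for $\|\eta\|_2^2$. Taking $\zeta=iz$ in \eqref{dec} shows that $\cN[u]=\cN[\Phi]+\|\eta\|_2^2$. This proves the claim for $\cN[\Phi]$.

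For the energy, \eqref{prof} gives
\[
\tfrac12\tfrac d{dt}\cH[\Phi]=\la iD\Phi\,Z+\cR,\,D\Phi\,(Z+w)\ra=-\la iD\Phi\,w,D\Phi\,Z\ra+\la\cR,D\Phi\,Z\ra+\la\cR,D\Phi\,w\ra .
\]
By \eqref{mod} with $\zeta=Z$ and by \eqref{b2}, the first two terms on the right sum to
\[
-\la\eta,D\cR\,Z\ra+O(\eps^2\ell^2)=-\tfrac12\ws J_0+O(\eps^2\ell^2).
\]
By the definition of $W$, $\la\cR,D\Phi\,W\ra=\la iD\Phi\,W,D\Phi\,W\ra=0$. So the third term is $O(\eps^2\ell^2)$ by \eqref{wW}. This proves \eqref{flux}.

We now convert \eqref{flux} into equations for the masses of the modes. On a torus $\{P\text{ fixed}\}$, the functions $\cN[\Phi]$ and $\cH[\Phi]$ depend only on $\arg z_1-\arg z_0$. The field $Z$ turns this angle at speed $|\omega_1-\omega_0|\gtrsim1$. By \eqref{prof}, their derivatives along $Z$ are $-2\la i\Phi,\cR\ra$ and $2\la\cR,D\Phi\,Z\ra$, and both are $O(\eps|a|)$. Hence the two functions differ by $O(\eps|a|)$ from their averages over the torus.

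The averages form a smooth map
\[
\Psi(P)=(P_0+P_1,\ E_0P_0+E_1P_1)+O(|P|^2),
\]
which is invertible near $0\in\R^2$. Define $I(t)=\Psi^{-1}(\cN[\Phi],\cH[\Phi])$. Since $\ws-E_0=N(E_1-E_0)$, we obtain
\begin{equation}\label{act}
|I-P|\lesssim\eps|a|,\qquad \dot I=(N-1,-N)\,J_0+O(\eps^2\ell^2).
\end{equation}

\medskip\noindent{\it Step 3: global bounds.} For $T<\infty$ consider the finite quantity
\[
X=\|\eta\|_{L^\infty H^1\cap L^2W^{1,6}}+\|a\|_{L^2}+\|z_1\|_{L^\infty},
\]
with norms taken over $[0,T]$. Note that $|a|\lesssim\eps|z_1|^2$. By \eqref{flux} and \eqref{act}, the quantity $P_1+N\|\xi\|_2^2$ changes by $O(\eps^2X^2)$ on $[0,T]$. Therefore
\[
|z_1|+\|\xi\|_2\lesssim\sigma+\eps X .
\]
Let $a_T=a\one_{[0,T]}$. By \eqref{xi} and \eqref{stz}, $e^{iTH}\xi(T)=\xi(0)-i\hat a_T(H)\Pi G+O(\eps^2X)$ in $L^2$. Hence
\[
\int|\hat a_T|^2\rho\,d\lambda\lesssim(\sigma+\eps X)^2 .
\]
By (V4), this controls $\hat a_T$ in $L^2$ on a fixed neighborhood of $\ws$. Next, $\dot a=-i\omega_N(P)a+Da\,w$, so $|\dot a+i\ws a|\lesssim\eps^2\ell$. Integration by parts shows that, outside that neighborhood, the $L^2$ norm of $\hat a_T$ is $O(\|a\|_\infty+\eps^2X)=O(\eps^2X)$. Thus $\|a\|_2\lesssim\sigma+\eps X$.

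Now \eqref{stz}, \eqref{xi} and \eqref{disc} give $X\lesssim\sigma+\eps X$. So $X\lesssim\sigma$, uniformly in $T$. In particular
\[
\|\ell\|_{L^2(0,\infty)}\lesssim\sigma,\qquad |z_1|+\|\eta\|_{H^1}\lesssim\sigma,\qquad |a|\lesssim A .
\]

By \eqref{xi} and \eqref{stz}, $e^{itH}\xi(t)$ converges in $H^1$ to some $\eta_+$. Then $\|\xi(t)\|_6\to0$, and $\eta-\xi\to0$ in $H^1$ by \eqref{disc}. Since $a\in L^2$ and $\dot a$ is bounded, $a(t)\to0$. Since $\dot I\in L^1$, the limit $P(\infty)$ exists, and $P_0(\infty)P_1(\infty)=0$. Integrating \eqref{act} gives
\begin{equation}\label{qJ}
q(t)=\int_0^tJ_0+O(\eps^2\sigma^2),
\end{equation}
and with \eqref{flux} it gives \eqref{mass}. This proves part (A).

\medskip\noindent{\it Step 4: the oscillator.} The term $W$ in \eqref{wW} is too large to be put into $r$. It is nonresonant, and we remove it by a change of variables.

By \eqref{b1}, $B(z)=B(z_0,0)+O(\eps\sigma)$. With \eqref{b3} this gives
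\[
W=W^++W^-+O(\eps\sigma|a|),\qquad W^+=c_+(z_0)\,a,\qquad W^-=c_-(z_0)\,\bar a,
\]
where $c_\pm$ are smooth and $\C^2$-valued. Gauge invariance gives $B(e^{i\theta}z)e^{i\theta}f=e^{i\theta}B(z)f$. Hence $c_+(e^{i\theta}z_0)=c_+(z_0)$ and $c_-(e^{i\theta}z_0)=e^{2i\theta}c_-(z_0)$. It follows that $DW^\pm Z=-i\omega_{\pm N}W^\pm$. Set
\[
Y_j(z)=\sum_\pm\frac{W_j^\pm}{i(\omega_j-\omega_{\pm N})},\quad j=0,1,\qquad \tilde z=z-Y(z).
\]
The denominators are bounded away from zero because $N\ge2$. We have
\[
DY_j\,Z+i\omega_jY_j=W_j^++W_j^-,\qquad |DY|\lesssim\eps\sigma,\qquad |Y_j|\lesssim|a|\lesssim\eps\sigma|z_j| .
\]
By \eqref{wW}, therefore, $\frac d{dt}\tilde z_j+i\omega_j(P)\tilde z_j=O(\eps\sigma\ell)$.

Define
\[
\alpha=e_N(\tilde z),\qquad \Omega=\omega_N(I).
\]
Then $|\alpha-a|\lesssim\eps\sigma|a|$. By \eqref{b1}, $i\dot\alpha-\omega_N(P)\alpha=O((\eps\sigma)^N\ell)=O(\eps A\ell)$. By \eqref{act}, $|\Omega-\omega_N(P)|\lesssim\eps A$. Hence $|r|\lesssim\eps A\ell$, which proves \eqref{r1}.

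Let $v$ solve \eqref{field}. The source in the equation for $\xi-v$ is $(a-\alpha)\Pi G+f$, of norm $O(\eps^2\sigma)$ in $L^2L^{6/5}$. So $\|\xi-v\|_{L^\infty L^2\cap L^2L^6}\lesssim\eps^2\sigma$. This gives \eqref{r2}, and also $\|J-J_0\|_1\lesssim\eps^2\sigma^2$. Finally, \eqref{kap2} and \eqref{act} give $\dot\Omega=\kappa J_0+O(\eps^2\ell^2)$. Together with \eqref{qJ}, this proves \eqref{r3}.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

By Proposition \ref{red}, $\|b\|_2\lesssim\sigma$ and $\|J\|_1+\|\dot\Omega\|_1\lesssim\sigma^2$. Lemma \ref{shift} then gives
\begin{equation}\label{Ds}
\|D_s\|_2\lesssim A\,\big(\sigma|s|+|s|^{1/2}\big).
\end{equation}
The bounds on $b$ and $D_s$ also hold if $\alpha$ is cut off at a finite time $T$. Such a cutoff does not change $v$ on $[0,T]$.

\subsection{Proof of Theorem \ref{main}}
It remains to prove (B). Fix $T<\infty$ and apply Lemma \ref{exch} with $h(\lambda)=F((\lambda-\Win)/\sigma^2)$. Then $|\check h(s)|=\sigma^2|\check F(\sigma^2s)|$. By \eqref{Ds}, the error in that lemma is at most a constant times
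\[
\sigma A\int|\check F(s)|\,\frac{|s|+|s|^{1/2}}{\sigma}\,ds\ \lesssim\ A\|F\|_*\ \lesssim\ \eps\sigma^2\|F\|_* .
\]
By \eqref{r2} and \eqref{tv}, replacing $\mu[v(T)]$ by $\mu_T$ costs $O(\eps^2\sigma^2\|F\|_\infty)$.

Let $\tilde q(t)=\int_0^tJ$. By \eqref{r3}, $h(\Omega(t))=F(\kappa\tilde q(t)/\sigma^2)+O(\eps^2\|F'\|_\infty)$. Since $\|J\|_1\lesssim\sigma^2$, the chain rule gives
\[
\int_0^Th(\Omega)J\,dt=\int_0^{\tilde q(T)}F\Big(\frac{\kappa x}{\sigma^2}\Big)\,dx+O(\eps^2\sigma^2\|F\|_*),
\]
whatever the sign of $J$. Replacing $\tilde q(T)$ by $q(T)$ costs $O(\eps^2\sigma^2\|F\|_\infty)$. This proves \eqref{law} for finite times. The case $t=\infty$ follows since $\mu_t\to\mu_\infty$ in total variation. \qed

\subsection{Proof of Theorem \ref{line}}
{\it The flux.} We first show that
\begin{equation}\label{fgr}
\big\|J-\gamma|\alpha|^2\big\|_{L^1(0,\infty)}=o(\sigma^2).
\end{equation}
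Consider the first term in \eqref{bdef}. By \eqref{data} and \eqref{stz}, the functions $\sigma^{-1}(e^{-itH}v_0,G)$ stay in a compact subset of $L^2(\R)$, so their tails are uniformly small. Split the time integral at a large fixed $R$. The part $t\le R$ contributes $O(A\sigma R^{1/2})=o(\sigma^2)$ to $\|J\|_1$. The part $t>R$ contributes an arbitrarily small multiple of $\sigma^2$.

For the second term in \eqref{bdef}, note that $\|\alpha(\cdot-s)-e^{is\ws}\alpha\|_2\lesssim\sigma$ for all $s$. For each fixed $s$ this norm is $o(\sigma)$, by \eqref{Ds} and $|\Omega-\ws|\lesssim\eps^2$. Since $K\in L^1$, dominated convergence shows that the second term is $-iK_+(\ws)\alpha+o(\sigma)$ in $L^2$. As $2\Re K_+(\ws)=\gamma$, \eqref{fgr} follows.

\medskip\noindent{\it Selection.} By \eqref{r3} and \eqref{fgr}, $q(t)=\gamma\int_0^t|\alpha|^2+o(\sigma^2)$ uniformly in $t$. By \eqref{mass} and \eqref{data}, $P_0(t)\ge c_0\eps^2/2$ for all $t\le\infty$ once $\eps$ is small. Hence $P_1(\infty)=0$, and
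\begin{equation}\label{tail}
P_1(t)=N\gamma\int_t^\infty|\alpha|^2+o(\sigma^2).
\end{equation}
Fix a small $\theta>0$, and define $t_\theta$ by $\gamma\int_{t_\theta}^\infty|\alpha|^2=\theta\sigma^2$. For $t\le t_\theta$ and small $\eps$, \eqref{tail} gives $P_1(t)\ge\theta\sigma^2$. Since $|a|^2=P_0^{N-1}P_1^N$, there is $c_\theta>0$ such that
\begin{equation}\label{tight}
|\alpha(t)|\ge c_\theta A\qquad\text{for }0\le t\le t_\theta .
\end{equation}

\medskip\noindent{\it The spectrum.} Cut $\alpha$ off at a time so large that the discarded part is $o(\sigma)$ in $L^2$. Apply Lemma \ref{chirp}, with $k=\kappa\gamma$, to the rescaled functions $A^{-1}\alpha(t/A)$ and $A^{-1}\Omega(t/A)$. We check its hypotheses.
\begin{itemize}
\item By \eqref{tail} and \eqref{data}, $L=A^{-1}\big(P_1(0)/(N\gamma)+o(\sigma^2)\big)$ is comparable to $\sigma^2/A\gtrsim1/\eps$. So $L\to\infty$.
\item By \eqref{r1}, the rescaled amplitude is bounded. The rescaled remainder has squared norm $A^{-3}\|r\|_2^2\lesssim\eps^2\sigma^2/A=o(L)$.
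\item By \eqref{r3} and \eqref{fgr}, $\|e\|_1=o(\sigma^2/A)=o(L)$.
\item The last hypothesis follows from \eqref{tight} and the definition of $t_\theta$.
\end{itemize}
The Fourier transform of $A^{-1}\alpha(t/A)$ is $\hat\alpha(A\,\cdot)$. In the original variables, the interval in the lemma has the same endpoints as $\Lambda$, up to $o(\sigma^2)$. Hence
\[
\Big\|\,|\hat\alpha|-\sqrt{2\pi/(\gamma|\kappa|)}\ \one_\Lambda\Big\|_2=o(\sigma).
\]
By \eqref{r2}, $\eta_+=v_0-i\hat\alpha(H)\Pi G+O(\eps^2\sigma)$ in $L^2$. Since $\rho$ is bounded, \eqref{wave} follows with $\vartheta=\arg(-i\hat\alpha)$.

Finally, $\Lambda$ shrinks to $\ws$. Compactness and absolute continuity give $\|\one_\Lambda(H)v_0\|_2=o(\sigma)$. The emitted term in \eqref{wave} has spectral density $2\pi\rho\,\one_\Lambda/(\gamma|\kappa|)=(1+o(1))\one_\Lambda/|\kappa|$. Now \eqref{flat} follows from \eqref{tv}. \qed

\subsection{Proof of Corollary \ref{thresh}}
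The interval $\cI'=(\cI-\Win)/\sigma^2$ has bounded length. We may assume that this length exceeds $2\sqrt\eps$, since otherwise \eqref{dens} is trivial. Choose a smooth $F$ with $0\le F\le\one_{\cI'}$, equal to one except within $\sqrt\eps$ of the endpoints, and with $\|F'\|_1\lesssim1$ and $\|F'''\|_1\lesssim\eps^{-1}$. Then $|\check F(s)|\lesssim\min\{1,|s|^{-1},\eps^{-1}|s|^{-3}\}$, so $\|F\|_*\lesssim\eps^{-1/2}$. Since $\mu_t\ge0$ and $q(t)<0$, \eqref{law} gives
\[
\mu_0(\cI)\ \ge\ \int_{q(t)}^0F\Big(\frac{\kappa x}{\sigma^2}\Big)\,dx-O(\sqrt\eps\,\sigma^2)\ \ge\ \frac{|\cI|}{|\kappa|}-O(\sqrt\eps\,\sigma^2).
\]
This proves (a).

If the ground state is not selected, then $P_0(\infty)=0$. By \eqref{mass}, $q(\infty)=-P_0(0)/(N-1)+O(\eps^2\sigma^2)$. So any interval $\cI$ as in (b) lies in $\Lambda(\infty)$, up to a piece of length $O(\eps^2\sigma^2)$. If $q(\infty)<0$, part (a) gives \eqref{dens} after enlarging $C_1$. If $q(\infty)\ge0$, then $|\cI|\lesssim\eps^2\sigma^2$ and \eqref{dens} is trivial. This proves (b). \qed

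\section{Concluding remarks}

Our results bear on the control problem posed in \cite{W}, that of designing $V$ to speed up or slow down the relaxation. To leading order, the coefficient $\gamma$ sets the duration of the emission and has no effect on its spectrum. The spectrum is governed by the eigenvalues, the initial masses and the three overlap integrals in \eqref{kappa}.

We have assumed two simple eigenvalues. A degenerate $E_1$ is allowed in \cite{GW11}, and more eigenvalues are allowed in \cite{CM21}. We prove nothing about those cases. Lemma \ref{exch} still describes a single resonant channel, but several channels then move each other's frequencies, and we do not expect the lines to be flat.

\medskip
\noindent{\it Problem: What are the line shapes when several channels are open, or when the excited level is degenerate?}
\medskip

When $\kappa=0$, Theorem \ref{main} shows that the line is narrower than $\sigma^2$, but does not resolve it. For $N=2$ the remaining frequency shift is then comparable to the damping rate, and one may expect a shape of the kind found in \cite{LP2}.

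\end{document}
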